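\documentclass[a4paper, oneside, 10pt, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\title{The variational principle beyond uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MG}{\mathcal{M}_G(X)}
\newcommand{\E}{\operatorname{E}}
\newcommand{\p}{\operatorname{p}}

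\begin{document}

\begin{abstract}
We prove the variational principle for the Ornstein-Weiss topological pressure of every continuous action of an amenable unimodular locally compact group on a compact Hausdorff space. For non-compact groups it holds for each open cover separately and for subadditive potentials, and the supremum for each cover is attained at an ergodic measure. We also determine when the Ornstein-Weiss lemma holds without monotonicity: the averages of a subadditive right-invariant set function always have a finite lower limit, and their upper limit either agrees with it or is infinite. The second case occurs for some function exactly when the group is neither discrete nor compact. These results settle two problems left open by Hauser and Schneider. They rest on a weighted covering theorem, which also identifies Ornstein-Weiss entropy with spatial entropy for ergodic actions in the second countable setting.
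\end{abstract}

\maketitle

\section{Introduction}

The variational principle expresses the topological pressure of a dynamical system through the entropies of its invariant measures. For amenable discrete groups it goes back to A.\ M.\ Stepin and A.\ T.\ Tagi-Zade~\cite{STZ} and to J.\ Moulin Ollagnier and D.\ Pinchon~\cite{OP}. Actions of $\mathbb{R}^d$ are treated in~\cite{TZ}. For groups without a uniform lattice, T.\ Hauser proved a version for $\sigma$-compact locally compact abelian groups and recorded the case of amenable unimodular groups as open \cite[Theorem~3.2 and Remark~3.4]{Hau20}. There is also a variational principle for second countable locally compact sofic groups, due to L.\ Bowen~\cite{Bow}. It concerns entropies defined by counting approximately equivariant maps from a sofic approximation, which we do not consider here.

The purpose of this article is to prove the variational principle in the intrinsic entropy theory of T.\ Hauser and F.\ M.\ Schneider~\cite{HS}, and to find the exact scope of the convergence theorem underlying that theory.

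Let $G$ be an amenable unimodular locally compact group with Haar measure $\theta$, acting continuously by $\pi$ on a non-empty compact Hausdorff space $X$. Let $\MG$ be the set of invariant regular Borel probability measures. Fix a van Hove net $(A_i)_{i\in I}$ and a Delone set $\omega$ in $G$ (see Section~\ref{sec:pre} for these notions). For $\mu\in\MG$ and real-valued $f\in C(X)$, the \emph{Ornstein-Weiss entropy} and the \emph{Ornstein-Weiss topological pressure} are
\[
\E^{(OW)}_\mu(\pi)\defeq\sup_\alpha\limsup_{i\in I}\frac{H_\mu(\alpha_{A_i\cap\omega})}{\theta(A_i)},
\qquad
\p^{(OW)}_f(\pi)\defeq\sup_{\cU}\limsup_{i\in I}\frac{P_{f_{A_i}}(\cU_{A_i\cap\omega})}{\theta(A_i)} .
\]
Here $\alpha$ runs through the finite Borel partitions and $\cU$ through the finite open covers of $X$. We write $\alpha_g\defeq g^{-1}.\alpha$ and $\alpha_F\defeq\bigvee_{g\in F}\alpha_g$, and likewise for covers. Finally,
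\[
f_A(x)\defeq\int_Af(g.x)\,d\theta(g),\qquad P_u(\cU)\defeq\inf_{\cV}\,\log\sum_{O\in\cV}\sup_O e^{u},
\]
where $\cV$ ranges over the finite open covers finer than $\cU$.\footnote{This infimum is not displayed in the definition in the arXiv version of \cite{HS}, but the arguments there use it. See also Remark~\ref{rem:entourages}.}

It is shown in \cite{HS} that neither quantity depends on the net or on $\omega$, and that Goodwyn's inequality $\E^{(OW)}_\mu(\pi)+\mu(f)\le\p^{(OW)}_f(\pi)$ holds. The converse is left open there. We prove it with no countability assumption on $G$ or $X$.

\begin{introtheorem}[Variational principle; Theorem~\ref{thm:global}]
For every continuous action $\pi$ of an amenable unimodular locally compact group $G$ on a non-empty compact Hausdorff space $X$ and every $f\in C(X)$,
\[
\p^{(OW)}_f(\pi)=\sup_{\mu\in\MG}\left(\E^{(OW)}_\mu(\pi)+\mu(f)\right).
\]
If $G$ is not compact, then the supremum may be restricted to ergodic measures.
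\end{introtheorem}

In fact, equality holds before the supremum over covers is taken. In Subsection~\ref{sub:covers} we attach to every open cover $\cU$ a pressure $\p_f(\cU)$ and an entropy $\E_\mu(\cU)$, whose suprema over $\cU$ are the two invariants above.

\begin{introtheorem}[Local variational principle; Theorems~\ref{thm:dual} and~\ref{thm:local}]
Suppose in addition that $G$ is not compact. For every open cover $\cU$ of $X$, every $f\in C(X)$ and every $\nu\in\MG$,
\[
\p_f(\cU)=\max_{\mu\in\MG}\bigl(\E_\mu(\cU)+\mu(f)\bigr),
\qquad
\E_\nu(\cU)=\inf_{u\in C(X)}\bigl(\p_u(\cU)-\nu(u)\bigr).
\]
The maximum is attained at an ergodic measure.
\end{introtheorem}

The first theorem fails without unimodularity and the second fails for compact groups (Examples~\ref{exa:nonunimodular} and~\ref{exa:compact}). Local variational principles were developed for $\mathbb{Z}$ in \cite{BGH,Rom,HY} and for countable discrete amenable groups in \cite{HYZ,LY,DZ}. The last two works also treat subadditive potentials, under additional hypotheses such as commutativity of the group or strong subadditivity of the potential. Theorem~\ref{thm:subadditive} extends our formula to subadditive potentials without either of these hypotheses.

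The existence of all these limits rests on the Ornstein-Weiss lemma. It originates in the quasi-tiling theory of \cite{OW}, and proofs for discrete groups can be found in \cite{LW,CCK}. For the groups considered here, it is proved in \cite{HS} that $h(A_i)/\theta(A_i)$ has a finite limit, the same for all van Hove nets, whenever $h$ is a subadditive, right-invariant and \emph{monotone} function on the set $\cK(G)$ of compact subsets of $G$. For earlier non-discrete versions, including one under a boundedness hypothesis, see \cite{PS} and \cite[Section~3]{Hau21}. The statement sketched by M.\ Gromov \cite[1.3.1]{Gro} does not assume monotonicity, and \cite{HS} asks whether this assumption can be removed. We give a complete answer. Below, $A\to G$ means that $A$ becomes more and more invariant in the sense of van Hove.

\begin{introtheorem}[Ornstein-Weiss lemma; Theorems~\ref{thm:OW} and~\ref{thm:counter}]
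Let $G$ be an amenable unimodular locally compact group and let $h\colon\cK(G)\to\mathbb{R}$ be subadditive and right-invariant. Then
\[
\liminf_{A\to G}\frac{h(A)}{\theta(A)}=\sup_{K\in\cK(G)}\inf\left\{\frac{h(T)}{\theta(B)}\ \middle|\ B,T\in\cK(G),\ \theta(B)>0,\ KB\subseteq T\right\}<\infty ,
\]
and the corresponding upper limit either equals this number or is infinite. It is finite if $h$ is bounded on the compact subsets of some identity neighbourhood. A function $h$ for which it is infinite exists if and only if $G$ is neither discrete nor compact.
\end{introtheorem}

Thus the unrestricted statement is false already for $\mathbb{R}$, while the evidently necessary condition $\limsup h(A)/\theta(A)<\infty$ is also sufficient. The formula for the limit is a locally compact counterpart of the thickening formula obtained for countable discrete groups by Y.\ Qu, B.\ Liang and G.\ Zhang~\cite{QLZ}.

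Hauser and Schneider also ask how their entropy is related to the \emph{spatial entropy} of \cite{OW}, which is defined by covering with sets of small Hamming diameter (see also \cite{Fel,Avn}). We show that the two agree.

\begin{introtheorem}[Theorem~\ref{thm:spatial}]
If $G$ is non-compact and second countable, $X$ is metrizable and $\mu\in\MG$ is ergodic, then $\E^{(OW)}_\mu(\pi)$ equals the spatial entropy.
\end{introtheorem}

Our main tool is Proposition~\ref{pro:cover}. It provides finitely many tiles with the following property: however the cost of a tile depends on its position, all but a boundary layer of any compact set can be covered at no more than the average cost. The proof places the tiles by Poisson processes on several scales. This device is due to E.\ Lindenstrauss~\cite{Lin}, and the use of several scales comes from \cite{OW}. Families of quasi-tilings with evenly distributed centres were constructed in \cite{PS,Pog}. To pass from coverings to pressure we use the greedy argument that compares integral and fractional covers~\cite{Lov}, and then the tangent functionals familiar from statistical mechanics~\cite{Isr}. A related minimax argument for partitions at a fixed scale appears in \cite{GPW}.

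\section{Preliminaries}\label{sec:pre}

Except in Example~\ref{exa:nonunimodular}, $G$ is an amenable unimodular locally compact Hausdorff group with neutral element $e_G$ and Haar measure $\theta$.

\subsection{van Hove nets}

For $K,A\in\cK(G)$ consider the compact set $\partial_KA\defeq KA\cap K\overline{G\setminus A}$. We call $A$ \emph{$(\epsilon,K)$-invariant} if $\theta(\partial_KA)<\epsilon\theta(A)$. A net in $\cK(G)$ is \emph{van Hove} if it is eventually $(\epsilon,K)$-invariant for all $\epsilon>0$ and $K\in\cK(G)$. Such nets exist by amenability; see \cite[Section~2]{HS}.

A statement holds for \emph{sufficiently invariant} $A$ if there are $\epsilon$ and $K$ such that it holds for all $(\epsilon,K)$-invariant $A\in\cK(G)$. Limits as $A\to G$, and the symbols $o(\cdot)$ and $O(\cdot)$, refer to this filter. The triples $(\epsilon,K,A)$ with $A$ being $(\epsilon,K)$-invariant index a van Hove net, whose lower and upper limits are those for $A\to G$. In particular, convergence as $A\to G$ is the same as convergence along all van Hove nets.

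For compact sets $A,B,K,L$ and $g\in G$, the definition gives
\begin{equation}\label{eq:boundary}
\partial_K(A\cup B)\subseteq\partial_KA\cup\partial_KB,\qquad \partial_K(Ag)=(\partial_KA)g,\qquad L\,\partial_KA\subseteq\partial_{LK}A .
\end{equation}
If $e_G\in K$, then moreover
\begin{equation}\label{eq:core}
KA\setminus A\subseteq\partial_KA,\qquad A\setminus\partial_{K^{-1}}A\subseteq\{g\in G\mid Kg\subseteq A\}\subseteq A,
\end{equation}
and the set $\{g\mid Kg\subseteq A\}$ is compact. Hence $\theta(KA)/\theta(A)\to1$ and $\theta(gA\triangle A)=o(\theta(A))$. If $G$ is not compact, then $\theta(K)\le\theta(KA)$ shows that $\theta(A)\to\infty$. If $G$ is compact, then $G$ is the only $(1,G)$-invariant set.

\begin{lemma}\label{lem:inner}
Let $e_G\in D\in\cK(G)$. For each $A\in\cK(G)$ let $A'$ be a compact set with $A\setminus\partial_DA\subseteq A'\subseteq A$. Then $\theta(A')/\theta(A)\to1$ and $A'\to G$ as $A\to G$.
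\end{lemma}
\begin{proof}
The first claim is clear. The closure of $G\setminus A'$ is contained in $D\overline{G\setminus A}$. Thus $\partial_KA'\subseteq\partial_{KD}A$ for all compact $K$, which gives the second.
\end{proof}

\subsection{Geometric notions}

A set $\omega\subseteq G$ is \emph{Delone} if $K\omega=G$ for some compact $K$ and the family $(Ug)_{g\in\omega}$ is disjoint for some compact identity neighbourhood $U$. (We use right translates of $U$, as do the proofs in \cite{HS}.) In this case
\begin{equation}\label{eq:count}
|\omega\cap A|\le\theta(UA)/\theta(U)\qquad(A\in\cK(G)).
\end{equation}
We fix, for the whole article, a compact symmetric identity neighbourhood $V$, the set $W\defeq VV$, and a maximal set $\omega_0\subseteq G$ for which $(Vg)_{g\in\omega_0}$ is disjoint. By maximality, $W\omega_0=G$.

\subsection{Combinatorial properties of set functions}

A function $h\colon\cK(G)\to\mathbb{R}$
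\begin{itemize}
\item[---] is \emph{subadditive} if $h(\emptyset)=0$ and $h(A\cup B)\le h(A)+h(B)$ for all $A,B$,
\item[---] is \emph{right-invariant} if $h(Ag)=h(A)$ for all $A$ and $g$,
\item[---] is \emph{locally bounded} if it is bounded on the compact subsets of some identity neighbourhood,
\item[---] has \emph{linear growth} if $\limsup_{A\to G}h(A)/\theta(A)<\infty$.
\end{itemize}
Subadditive functions are non-negative (take $A=B$). Hence monotone subadditive functions are locally bounded.

\begin{lemma}\label{lem:locbounded}
If $h$ is subadditive, right-invariant and locally bounded, then $h$ has linear growth, and $h(A\cap\partial_DA)=o(\theta(A))$ for every $D\in\cK(G)$.
\end{lemma}
\begin{proof}
Finitely many right translates of any compact identity neighbourhood cover $W$, so $h$ is bounded by some $M$ on the compact subsets of $W$. A compact set $E$ is the union of the sets $E\cap Wc$ with $c\in\omega_0\cap WE$. By \eqref{eq:count} we get $h(E)\le M\theta(VWE)/\theta(V)$. Apply this to $E=A$ and to $E=A\cap\partial_DA$, and use \eqref{eq:boundary}.
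\end{proof}

For any $h\colon\cK(G)\to[0,\infty)$ we define
\[
\kappa(h)\defeq\sup_{K\in\cK(G)}\inf\left\{\frac{h(T)}{\theta(B)}\ \middle|\ B,T\in\cK(G),\ \theta(B)>0,\ KB\subseteq T\right\}.
\]
The infimum increases with $K$, so we may assume $e_G\in K$. Taking $T=A$ and $B=\{g\mid Kg\subseteq A\}$, we obtain from \eqref{eq:core} that
\begin{equation}\label{eq:kappa}
\kappa(h)\le\liminf_{A\to G}h(A)/\theta(A).
\end{equation}

\section{The Ornstein-Weiss lemma}

\subsection{On weighted coverings}

In the next statement $w_j(c)$ is the cost of using the tile $T_jc$. The tiles $T_j$ and their frequencies $\lambda_j$ are chosen before the costs are known.

\begin{proposition}\label{pro:cover}
Let $h\colon\cK(G)\to[0,\infty)$, let $t>\kappa(h)$ be real and let $\epsilon>0$. Put $T_0\defeq W$ and $\lambda_0\defeq\epsilon$. There exist $T_1,\dots,T_N\in\cK(G)$, numbers $\lambda_1,\dots,\lambda_N>0$ with
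\[
\sum\nolimits_{j=1}^N\lambda_jh(T_j)\le t,
\]
and a compact set $D\ni e_G$ with the following property. For every $A\in\cK(G)$ and all continuous functions $w_0,\dots,w_N\colon A\to[0,\infty)$ with $w_0$ constant, there are finite sets $C_0,\dots,C_N\subseteq A$ such that
\begin{itemize}
\item[(a)] $A\setminus\partial_DA\subseteq\bigcup_{j=0}^NT_jC_j\subseteq A$, and
\item[(b)] $\sum_{j=0}^N\sum_{c\in C_j}w_j(c)\le\sum_{j=0}^N\lambda_j\int_Aw_j\,d\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $t'>\kappa(h)$ and $\delta>0$ with $(1+\delta)t'\le t$, and then $N\ge1$ with $e^{-\delta N}\le\epsilon\theta(V)$. The definition of $\kappa(h)$ lets us choose, for $j=1,\dots,N$ in turn, compact sets $B_j$ and $T_j$ with
\[
\theta(B_j)>0,\qquad (T_0\cup\dots\cup T_{j-1})B_j\subseteq T_j,\qquad h(T_j)\le t'\theta(B_j).
\]
Put $\lambda_j\defeq\delta e^{-\delta(N-j)}/\theta(B_j)$. Then $\sum_{j=1}^N\lambda_jh(T_j)\le t'\delta/(1-e^{-\delta})\le(1+\delta)t'\le t$. Define
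\[
Q_0\defeq\{e_G\},\qquad Q_j\defeq B_j^{-1}(Q_0\cup\dots\cup Q_{j-1}),\qquad Q\defeq\bigcup\nolimits_{j=0}^N(Q_j\cup T_jQ_j),
\]
and $D\defeq WQ^{-1}$.

Now let $A$ and the $w_j$ be given, and set $F\defeq\{c\in\omega_0\mid Qc\subseteq A\}$. Since $V\subseteq Q$, we have $|F|\theta(V)\le\theta(A)$. If $a\in A\cap Wc$ with $c\in\omega_0\setminus F$, then $c\in Q^{-1}(G\setminus A)$ and so $a\in\partial_DA$. Therefore
\begin{equation}\label{eq:F}
A\setminus\partial_DA\subseteq T_0F .
\end{equation}
If $F$ is empty, we take all $C_j$ empty. Assume that it is not.

We choose the centres at random. Independently for $j=1,\dots,N$, let $n_j$ be a Poisson variable with mean $\delta\theta(Q_jF)/\theta(B_j)$, draw $n_j$ independent points from the normalized Haar measure on $Q_jF$, and let $\Pi_j$ be the set of these points. For compact $E\subseteq Q_jF$, the probability that $\Pi_j$ misses $E$ is $\exp(-\delta\theta(E)/\theta(B_j))$. Put $\Pi_0\defeq F$ and
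\[
C_j\defeq\Pi_j\setminus\bigcup\nolimits_{l>j}B_l\Pi_l\qquad(0\le j\le N).
\]
For fixed $n_1,\dots,n_N$ we use the Radon product measure on the compact space $\prod_j(Q_jF)^{n_j}$. The relations $c\in B_lc'$ are closed, so the events below are Borel and Fubini's theorem applies without any countability assumption.

Every outcome satisfies (a). Indeed, $C_j$ and $T_jC_j$ lie in $QF\subseteq A$. If $c\in\Pi_j\setminus C_j$, then $c\in B_lc'$ for some $l>j$ and $c'\in\Pi_l$, whence $T_jc\subseteq T_lc'$. Downward induction on $j$ gives $T_j\Pi_j\subseteq\bigcup_{l\ge j}T_lC_l$. The case $j=0$ and \eqref{eq:F} yield (a).

Next fix $c\in Q_jF$. For $l>j$ the set $B_l^{-1}c$ lies in $Q_lF$, and by unimodularity it has measure $\theta(B_l)$. Thus $c\notin B_l\Pi_l$ with probability $e^{-\delta}$, and $c\notin\bigcup_{l>j}B_l\Pi_l$ with probability $e^{-\delta(N-j)}$. For $j=0$ this gives
\[
\mathbb{E}|C_0|=e^{-\delta N}|F|\le\epsilon\theta(A)=\lambda_0\theta(A).
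\]
For $j\ge1$ let $\sigma_j$ be the sum of $w_j$ over those points drawn at level $j$ that belong to $C_j$, counted with multiplicity. Level $j$ is independent of the higher levels, so
\[
\mathbb{E}\sigma_j=\frac{\mathbb{E}n_j}{\theta(Q_jF)}\,e^{-\delta(N-j)}\int_{Q_jF}w_j\,d\theta\le\lambda_j\int_Aw_j\,d\theta .
\]
For some outcome, $w_0|C_0|+\sum_{j\ge1}\sigma_j$ is at most its expectation. This outcome satisfies (b).
\end{proof}

\subsection{On absorbing the boundary}

Without local boundedness we have no estimate for $h$ on the boundary layer that Proposition~\ref{pro:cover} leaves uncovered. We therefore enlarge this layer until it is almost invariant itself.

\begin{lemma}\label{lem:absorb}
Suppose that $G$ is not compact and that $h\colon\cK(G)\to[0,\infty)$ has linear growth. Let $D\in\cK(G)$ and $\epsilon>0$. For every sufficiently invariant $A$ there is a compact set $R$ with $A\cap\partial_DA\subseteq R\subseteq A$ and $h(R)\le\epsilon\theta(A)$.
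\end{lemma}
\begin{proof}
Choose $M,\delta>0$ and $K\in\cK(G)$ such that $h(R)\le M\theta(R)$ for all $(\delta,K)$-invariant $R$. Put $\tau\defeq\min\{1/4,\epsilon/(2M)\}$. Fix a $(\delta/4,K)$-invariant set $B$, translated on the right so that $e_G\in B$. By \eqref{eq:core}, the set $J\defeq\{g\mid Bg\subseteq A\}$ has measure at least $\theta(A)/2$ if $A$ is sufficiently invariant.

For compact $E$, Fubini's theorem and unimodularity give $\int_G\theta(Bg\cap E)\,d\theta(g)=\theta(B)\theta(E)$. Hence, if $\theta(E)\le\theta(A)/4$, some $g\in J$ satisfies $\theta(Bg\cap E)\le\theta(B)/2$. Let $n\defeq\lfloor\tau\theta(A)/\theta(B)\rfloor$. Applying this observation $n$ times, we find $g_1,\dots,g_n\in J$ such that $E\defeq\bigcup_kBg_k\subseteq A$ satisfies
\[
n\theta(B)/2\le\theta(E)\le\tau\theta(A).
\]
Put $R\defeq E\cup(A\cap\partial_DA)$. By \eqref{eq:boundary},
\[
\theta(\partial_KR)\le n\theta(\partial_KB)+\theta(K\partial_DA)\le\delta n\theta(B)/4+o(\theta(A)).
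\]
Since $\theta(A)\to\infty$, we have $n\theta(B)/\theta(A)\to\tau>0$. For sufficiently invariant $A$ it follows that $\theta(\partial_KR)<\delta n\theta(B)/2\le\delta\theta(R)$ and that $\theta(R)\le2\tau\theta(A)$. Thus $h(R)\le2M\tau\theta(A)\le\epsilon\theta(A)$.
\end{proof}

\subsection{A proof of the Ornstein-Weiss lemma without monotonicity}

\begin{theorem}[Ornstein-Weiss lemma]\label{thm:OW}
Let $h\colon\cK(G)\to\mathbb{R}$ be subadditive and right-invariant. Then
\[
\liminf_{A\to G}\frac{h(A)}{\theta(A)}=\kappa(h)<\infty\qquad\text{and}\qquad\limsup_{A\to G}\frac{h(A)}{\theta(A)}\in\{\kappa(h),\infty\}.
\]
In particular, $h(A_i)/\theta(A_i)$ has a finite limit along every van Hove net if and only if $h$ has linear growth, and the limit is then $\kappa(h)$. This is the case whenever $h$ is locally bounded.
\end{theorem}
\begin{proof}
If $G$ is compact, both limits equal $h(G)/\theta(G)$. So does $\kappa(h)$, by \eqref{eq:kappa} and the choice $K=G$. Assume that $G$ is not compact.

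Let $K\ni e_G$ be compact. The set $T\defeq W(\omega_0\cap WKB)$ contains $KB$, and $h(T)\le h(W)\theta(VWKB)/\theta(V)$ by \eqref{eq:count}. Letting $B\to G$ shows that $\kappa(h)\le h(W)/\theta(V)<\infty$.

Let $t>\kappa(h)$ and $\epsilon>0$. Apply Proposition~\ref{pro:cover} with the constant costs $w_j=h(T_j)$. For each $A$ we obtain a compact set $A'=\bigcup_jT_jC_j$ with
\[
A\setminus\partial_DA\subseteq A'\subseteq A,\qquad h(A')\le\sum\nolimits_{j=0}^N|C_j|h(T_j)\le(t+\epsilon h(W))\theta(A).
\]
By Lemma~\ref{lem:inner}, the lower limit is at most $t+\epsilon h(W)$. Together with \eqref{eq:kappa} this proves the first formula.

If the upper limit is finite, let $R$ be given by Lemma~\ref{lem:absorb}. Then $A=A'\cup R$, and hence $h(A)\le(t+\epsilon h(W)+\epsilon)\theta(A)$ for sufficiently invariant $A$. Thus the upper limit is $\kappa(h)$. The last assertion follows from Lemma~\ref{lem:locbounded}.
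\end{proof}

\subsection{A counterexample to the unrestricted statement}

\begin{theorem}\label{thm:counter}
Every subadditive right-invariant function $\cK(G)\to\mathbb{R}$ has linear growth if and only if $G$ is discrete or compact.
\end{theorem}
\begin{proof}
On a discrete group every function is locally bounded, and on a compact group every function has linear growth. Suppose that $G$ is neither. Define
\[
Z(A)\defeq\{a\in A\mid Va\cap A\text{ is finite}\},\qquad h(A)\defeq|Z(A)|.
\]
The set $Z(A)$ is finite. Otherwise it has an accumulation point $x\in A$. Take an identity neighbourhood $U$ with $UU^{-1}\subseteq V$. Then $Ux\cap Z(A)$ is infinite and is contained in $Va$ for each of its points $a$, a contradiction. Since $Z(A\cup B)\subseteq Z(A)\cup Z(B)$ and $Z(Ag)=Z(A)g$, the function $h$ is subadditive and right-invariant.

Let $A\in\cK(G)$. As $G$ is not compact, there is $g\notin WA$. As $G$ is not discrete, there is a finite set $F\subseteq Vg$ with $|F|\ge\theta(A)^2$, and $\theta(F)=0$. The set $VF\subseteq Wg$ misses $A$, so $F\subseteq Z(A\cup F)$. Hence
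\[
\frac{h(A\cup F)}{\theta(A\cup F)}\ge\theta(A),\qquad\theta(\partial_K(A\cup F))\le\theta(\partial_KA)+\theta(KV)\quad(K\in\cK(G)).
\]
Since $\theta(A)\to\infty$, we have $A\cup F\to G$ as $A\to G$, and the quotient tends to infinity.
\end{proof}

\begin{example}
For $G=\mathbb{R}$ and $V=[-1,1]$, this function vanishes on the van Hove sequence $[0,n]$. It takes the value $n^2$ on the van Hove sequence $[0,n]\cup\{n+2+k/n^2\mid1\le k\le n^2\}$.
\end{example}

\section{Entropy and topological pressure}

From now on $\pi$ is a continuous action of $G$ on a non-empty compact Hausdorff space $X$, and $\pi^g(x)=g.x$. We write $\|\cdot\|$ for the supremum norm. The set $\MG$ is non-empty, convex and weak* compact, and its extreme points are the ergodic measures.

\subsection{Entropy and pressure of an open cover}\label{sub:covers}

Let $\cU$ be an open cover of $X$, not necessarily finite, and let $A\in\cK(G)$. We call $S\subseteq X$ \emph{$(\cU,A)$-small} if, for each $g\in A$, the set $g.S$ lies in a member of $\cU$. Covers by such sets are said to $A$-refine $\cU$ in \cite{HS}.

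\begin{lemma}\label{lem:small}
Every compact $(\cU,A)$-small set has an open $(\cU,A)$-small neighbourhood. In particular, $X$ has a finite cover by open $(\cU,A)$-small sets.
\end{lemma}
\begin{proof}
Let $S$ be compact and small. For each $g\in A$ there are open sets $N_g\ni g$ and $O_g\supseteq S$ such that $N_g.O_g$ lies in a member of $\cU$. Cover $A$ by finitely many $N_g$ and intersect the corresponding $O_g$. For the second claim, note that points are small.
\end{proof}

For $u\in C(X)$ and $\mu\in\MG$ put
\[
P_u(\cU,A)\defeq\inf_{\cV}\,\log\sum_{O\in\cV}\sup_Oe^u,\qquad H_\mu(\cU,A)\defeq\inf_\alpha H_\mu(\alpha).
\]
Here $\cV$ runs through the finite open covers, and $\alpha$ through the finite Borel partitions, that consist of $(\cU,A)$-small sets. Empty sets contribute $0$ to the sum. For finite $F$ we have $P_u(\cU,F)=P_u(\cU_F)$. When $\cU$ is understood, we write $P_u(A)$.

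\begin{lemma}\label{lem:P}
Let $u,v,u_1,\dots,u_m\in C(X)$, $A,B\in\cK(G)$, $g\in G$ and $s\in\mathbb{R}$.
\begin{itemize}
\item[(i)] $P_u(A)$ is monotone in $u$ and in $A$, $P_{u+s}(A)=P_u(A)+s$, and $P_u(A)\ge\max u$.
\item[(ii)] $P_{u\circ\pi^g}(Ag)=P_u(A)$ and $P_{u+v}(A\cup B)\le P_u(A)+P_v(B)$.
\item[(iii)] If $u=\max_ku_k$, then $P_u(A)\le\log m+\max_kP_{u_k}(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), note that $S$ is $(\cU,Ag)$-small if and only if $g.S$ is $(\cU,A)$-small. Moreover, a $(\cU,A)$-small set meets a $(\cU,B)$-small set in a $(\cU,A\cup B)$-small set.

For (iii), let $\delta>0$ and let $\cV_1,\dots,\cV_m$ be finite covers by open small sets. The sets $O\cap\{u<u_k+\delta\}$, with $1\le k\le m$ and $O\in\cV_k$, form another such cover. Its sum for $u$ is at most $e^\delta\sum_k\sum_{O\in\cV_k}\sup_Oe^{u_k}$.
\end{proof}

\begin{lemma}\label{lem:static}
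For $\mu\in\MG$ and $A\in\cK(G)$ we have $H_\mu(\cU,A)=\inf_{u\in C(X)}\bigl(P_u(\cU,A)-\mu(u)\bigr)$.
\end{lemma}
\begin{proof}
Let $O_1,\dots,O_n$ be open small sets covering $X$, and let $\alpha$ consist of the sets $S_k\defeq O_k\setminus\bigcup_{l<k}O_l$. By concavity of the logarithm,
\[
H_\mu(\alpha)+\mu(u)\le\sum_{k\colon\mu(S_k)>0}\mu(S_k)\log\frac{\sup_{O_k}e^u}{\mu(S_k)}\le\log\sum_k\sup_{O_k}e^u .
\]
This proves one inequality.

For the other, let $\alpha$ be a finite Borel partition into small sets. Let $S_1,\dots,S_n$ be its atoms of positive measure, put $p_k\defeq\mu(S_k)$, and let $\delta>0$. Fix a finite cover $\cO$ by open small sets, and $M>0$ with $|\cO|e^{1-M}\le\delta$ and $M+\log p_k\ge0$ for all $k$. Choose compact sets $L_k\subseteq S_k$ with $\mu(X\setminus\bigcup_kL_k)\le\delta/M$. By Lemma~\ref{lem:small} they have pairwise disjoint open small neighbourhoods $O_k$. Take continuous functions $\chi_k\colon X\to[0,1]$ that equal $1$ on $L_k$ and vanish outside $O_k$, and set
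\[
u\defeq-M+\sum\nolimits_k(M+\log p_k)\chi_k .
\]
Then $-\mu(u)\le H_\mu(\alpha)+\delta$. The sets $O_k$, together with the sets $O\cap\{u<1-M\}$ for $O\in\cO$, cover $X$. Since $e^u\le p_k$ on $O_k$, we get $P_u(\cU,A)\le\log(1+\delta)\le\delta$.
\end{proof}

A \emph{subadditive potential} is a family $\Phi=(\phi_A)_{A\in\cK(G)}$ in $C(X)$ such that
\[
\phi_\emptyset=0,\qquad\phi_{A\cup B}\le\phi_A+\phi_B,\qquad\phi_{Ag}=\phi_A\circ\pi^g
\]
for all $A,B\in\cK(G)$ and $g\in G$, and such that $A\mapsto\|\phi_A\|$ has linear growth. Note that $\phi_A\ge0$. By Lemma~\ref{lem:locbounded}, the growth condition is automatic if $G$ is discrete or if $\phi_A$ is monotone in $A$.

The functions $H_\mu(\cU,\cdot)$ and $P_0(\cU,\cdot)$ are monotone, and they are subadditive and right-invariant by the argument for Lemma~\ref{lem:P}(ii). The functions $A\mapsto\mu(\phi_A)$ and $A\mapsto P_{\phi_A}(\cU,A)$ are subadditive, right-invariant and bounded by $P_0(\cU,A)+\|\phi_A\|$. Thus Theorem~\ref{thm:OW} provides the finite limits
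\[
\E_\mu(\cU)\defeq\lim_{A\to G}\frac{H_\mu(\cU,A)}{\theta(A)},\qquad
\p_\Phi(\cU)\defeq\lim_{A\to G}\frac{P_{\phi_A}(\cU,A)}{\theta(A)},\qquad
\Phi(\mu)\defeq\lim_{A\to G}\frac{\mu(\phi_A)}{\theta(A)} .
\]
If $f\in C(X)$ is non-negative, then $(f_A)$ is a subadditive potential, by unimodularity. Adding constants, we see that
\[
\p_f(\cU)\defeq\lim_{A\to G}P_{f_A}(\cU,A)/\theta(A)
\]
exists for all $f\in C(X)$. As $\mu(f_A)=\theta(A)\mu(f)$, Lemma~\ref{lem:static} yields the Goodwyn inequalities
\begin{equation}\label{eq:goodwyn}
\E_\mu(\cU)+\mu(f)\le\p_f(\cU),\qquad\E_\mu(\cU)+\Phi(\mu)\le\p_\Phi(\cU).
\end{equation}

\begin{remark}\label{rem:entourages}
Let $\eta$ be an open neighbourhood of the diagonal in $X\times X$, and let $\cU_\eta$ consist of all open sets $U$ with $U\times U\subseteq\eta$. Then $\p_f(\cU_\eta)$ and $\E_\mu(\cU_\eta)$ are the quantities $\p_f[\pi,\eta]$ and $\E^{(OW)}_\mu[\pi,\eta]$ of \cite[Section~6]{HS}. Indeed, in the terminology used there, $(\cU_\eta,A)$-small sets are at scale $\eta_A$, and the converse holds for open sets and for compact sets. The latter suffices for entropy, because the second half of the proof of Lemma~\ref{lem:static} only needs the compact subsets of the atoms to be small.
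\end{remark}

\subsection{Ornstein-Weiss entropy and topological pressure}

The next proposition is essentially contained in \cite[Section~6]{HS}. We prove it to keep the article self-contained, using two standard devices.

Let $\alpha=\{S_1,\dots,S_n\}$ be a Borel partition and $\delta>0$. Choose compact sets $L_k\subseteq S_k$ such that $L_0\defeq X\setminus\bigcup_{k=1}^nL_k$ has $\mu$-measure less than $\delta$. We call the open cover $\{L_0\cup L_k\mid1\le k\le n\}$ a \emph{$\delta$-collar} of $\alpha$. Two points outside $L_0$ that lie in a common member of the collar lie in the same atom of $\alpha$.

The second device is Fano's inequality. If the atom of $\alpha$ can be guessed from the atom of a partition $\beta$ with error probability $s$, then
\[
H_\mu(\alpha|\beta)\le\rho_n(s)\defeq-s\log s-(1-s)\log(1-s)+s\log n .
\]
The function $\rho_n$ is continuous and concave on $[0,1]$, increasing on $[0,1/2]$, and vanishes at $0$.

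\begin{proposition}\label{pro:sup}
For every van Hove net and every Delone set,
\[
\E^{(OW)}_\mu(\pi)=\sup\nolimits_{\cU}\E_\mu(\cU),\qquad\p^{(OW)}_f(\pi)=\sup\nolimits_{\cU}\p_f(\cU),
\]
where $\cU$ runs through the finite open covers of $X$.
\end{proposition}
\begin{proof}
Let $K\ni e_G$ be compact and symmetric with $K\omega=G$. Put $F_i\defeq A_i\cap\omega$ and $B_i\defeq\{g\mid Kg\subseteq A_i\}$, so that $B_i\subseteq KF_i$. By \eqref{eq:core} and Lemma~\ref{lem:inner}, $(B_i)$ is a van Hove net with $\theta(B_i)/\theta(A_i)\to1$. In particular $\|f_{A_i}-f_{B_i}\|/\theta(A_i)\to0$.

Given $\cU$, choose a finite open cover $\cV$ and a finite Borel partition $\alpha$ consisting of $(\cU,K)$-small sets. The members of $\cV_{F_i}$ and of $\alpha_{F_i}$ are $(\cU,B_i)$-small. Hence
\[
P_{f_{A_i}}(\cU,B_i)\le P_{f_{A_i}}(\cV_{F_i}),\qquad H_\mu(\cU,B_i)\le H_\mu(\alpha_{F_i}).
\]
This shows that $\p_f(\cU)\le\p^{(OW)}_f(\pi)$ and $\E_\mu(\cU)\le\E^{(OW)}_\mu(\pi)$.

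The reverse inequality for pressure follows from $P_u(\cU_{F_i})\le P_u(\cU,A_i)$. For entropy, let $\alpha$ be any Borel partition with $n$ atoms and let $\cU$ be a $\delta$-collar of $\alpha$, where $\delta\le1/2$. If $\beta$ is a finite Borel partition into $(\cU,A_i)$-small sets, then $H_\mu(\alpha_c|\beta)\le\rho_n(\delta)$ for all $c\in F_i$. Therefore
\[
H_\mu(\alpha_{F_i})\le H_\mu(\cU,A_i)+|F_i|\rho_n(\delta).
\]
By \eqref{eq:count}, $|F_i|/\theta(A_i)$ is eventually bounded. Letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Recovering entropy from pressure}

We come to the main step. Lemma~\ref{lem:static} gives, for each tile, a function that plays the role of a code length. Every covering of $A$ by tiles combines these into a code for $A$. A single covering need not be efficient for all points of $X$, but we show that $O(\theta(A))$ coverings together are.

\begin{theorem}\label{thm:dual}
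Suppose that $G$ is not compact. For every open cover $\cU$ and every $\mu\in\MG$,
\[
\E_\mu(\cU)=\inf_{f\in C(X)}\bigl(\p_f(\cU)-\mu(f)\bigr).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:goodwyn} it suffices to bound the infimum from above. Put $h\defeq H_\mu(\cU,\cdot)$, so that $\kappa(h)=\E_\mu(\cU)$. Let $t>\E_\mu(\cU)$ and $\epsilon>0$. Take $T_j$, $\lambda_j$ and $D$ from Proposition~\ref{pro:cover}, and put $\gamma\defeq\epsilon/\sum_{j=0}^N\lambda_j$.

Let $u_0$ be the constant function $P_0(W)$. By Lemma~\ref{lem:static}, after adding constants, there are $u_1,\dots,u_N\in C(X)$ such that
\[
P_{-u_j}(T_j)=0\quad(0\le j\le N),\qquad\mu(u_j)\le h(T_j)+\gamma\quad(1\le j\le N).
\]
All $u_j$ are non-negative by Lemma~\ref{lem:P}(i). The function $\ell\defeq\sum_{j=0}^N\lambda_ju_j$ satisfies $\mu(\ell)\le t+\epsilon+\epsilon P_0(W)$. We will show that
\begin{equation}\label{eq:claim}
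\p_{-\ell}(\cU)\le3\epsilon .
\end{equation}
Then $\p_{-\ell}(\cU)-\mu(-\ell)\le t+(4+P_0(W))\epsilon$, and the theorem follows.

Fix $A\in\cK(G)$ of positive measure. By a \emph{covering} we mean a tuple $C=(C_0,\dots,C_N)$ of finite subsets of $A$ that satisfies Proposition~\ref{pro:cover}(a). Define
\[
s_C(x)\defeq\sum_{j=0}^N\sum_{c\in C_j}u_j(c.x),\qquad s^+_C(x)\defeq\sum_{j=0}^N\sum_{c\in C_j}\bigl(u_j(c.x)+\gamma\bigr).
\]
The set $A$ is the union of $A\cap\partial_DA$ and the tiles $T_jc$. Thus Lemma~\ref{lem:P}(ii) gives
\begin{equation}\label{eq:code}
P_{-s_C}(A)\le P_0(A\cap\partial_DA)\qquad\text{for every covering }C.
\end{equation}

We first reduce to finitely many points of $X$. Let $\cO$ be a finite open cover, independent of $A$, on whose members each $u_j$ oscillates by at most $\gamma$. Take a cover by open $(\cO,A)$-small sets of least cardinality and pick a point from each member. The resulting set $Y$ satisfies
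\begin{equation}\label{eq:Y}
\log|Y|\le P_0(\cO,A)=O(\theta(A)).
\end{equation}
For each $x\in X$ there is $y\in Y$ with $|u_j(g.x)-u_j(g.y)|\le\gamma$ for all $g\in A$ and all $j$. For this $y$ and every covering $C$,
\begin{equation}\label{eq:near}
s_C(x)\le s_C^+(y),\qquad\ell_A(y)\le\ell_A(x)+\epsilon\theta(A).
\end{equation}

We next select coverings greedily. Put
\[
b(y)\defeq\ell_A(y)+2\epsilon\theta(A)>0,\qquad q\defeq\frac{\|\ell\|+\epsilon}{\|\ell\|+2\epsilon}<1 .
\]
For $Y'\subseteq Y$, apply Proposition~\ref{pro:cover} with the costs
\[
w_j(g)\defeq\sum\nolimits_{y\in Y'}\frac{u_j(g.y)+\gamma}{b(y)},
\]
noting that $w_0$ is constant. We obtain a covering $C$ with
\[
\sum_{y\in Y'}\frac{s^+_C(y)}{b(y)}\le\sum_{y\in Y'}\frac{\ell_A(y)+\epsilon\theta(A)}{\ell_A(y)+2\epsilon\theta(A)}\le q|Y'| .
\]
Hence at most $q|Y'|$ points of $Y'$ violate the inequality $s_C^+(y)\le b(y)$. Start with $Y'=Y$ and repeat the construction on the violating points. None remain after $m\defeq1+\lfloor\log|Y|/\log(1/q)\rfloor$ rounds. This produces coverings $C^1,\dots,C^m$ with $\min_ks^+_{C^k}\le b$ on $Y$. By \eqref{eq:near},
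\[
\min\nolimits_ks_{C^k}\le\ell_A+3\epsilon\theta(A)\qquad\text{on }X.
\]

Parts (i) and (iii) of Lemma~\ref{lem:P}, together with \eqref{eq:code}, now yield
\[
P_{-\ell_A}(A)\le3\epsilon\theta(A)+\log m+P_0(A\cap\partial_DA).
\]
The last term is $o(\theta(A))$ by Lemma~\ref{lem:locbounded}. Since $q$ does not depend on $A$ and $\theta(A)\to\infty$, \eqref{eq:Y} gives $m=O(\theta(A))$ and so $\log m=o(\theta(A))$. This proves \eqref{eq:claim}.
\end{proof}

\begin{corollary}\label{cor:affine}
If $G$ is not compact, then $\mu\mapsto\E_\mu(\cU)$ is affine and upper semicontinuous on $\MG$.
\end{corollary}
\begin{proof}
As an infimum of continuous affine functions, it is concave and upper semicontinuous. Let $\mu=s\mu_1+(1-s)\mu_2$ with $s\in[0,1]$ and $\mu_1,\mu_2\in\MG$, and suppose that $P_{u_1}(A)=P_{u_2}(A)=0$. Lemmas~\ref{lem:static} and~\ref{lem:P}(iii), applied to $\max\{u_1,u_2\}$, give
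\[
H_\mu(\cU,A)\le\log2-s\mu_1(u_1)-(1-s)\mu_2(u_2).
\]
Taking infima, we get $H_\mu(\cU,A)\le\log2+sH_{\mu_1}(\cU,A)+(1-s)H_{\mu_2}(\cU,A)$. Convexity follows because $\theta(A)\to\infty$.
\end{proof}

\subsection{The variational principle}

\begin{theorem}[Local variational principle]\label{thm:local}
Suppose that $G$ is not compact. For every open cover $\cU$ and every $f\in C(X)$,
\[
\p_f(\cU)=\max_{\mu\in\MG}\bigl(\E_\mu(\cU)+\mu(f)\bigr),
\]
and the maximum is attained at an ergodic measure.
\end{theorem}
\begin{proof}
Write $p(u)\defeq\p_u(\cU)$. By Lemma~\ref{lem:P}(i), $p$ is monotone and $p(u+s)=p(u)+s$ for constants $s$. Hence $p$ is continuous. For $s\in[0,1]$ and $u,v\in C(X)$,
\[
s\bigl(u_A-P_{u_A}(A)\bigr)+(1-s)\bigl(v_A-P_{v_A}(A)\bigr)\le\max\bigl\{u_A-P_{u_A}(A),\,v_A-P_{v_A}(A)\bigr\}.
\]
Lemma~\ref{lem:P} therefore gives $P_{su_A+(1-s)v_A}(A)\le sP_{u_A}(A)+(1-s)P_{v_A}(A)+\log2$, so $p$ is convex. Finally, $(u\circ\pi^g)_A=u_{gA}$, and thus
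\begin{equation}\label{eq:coboundary}
\|(u\circ\pi^g-u)_A\|\le\|u\|\,\theta(gA\triangle A)=o(\theta(A)).
\end{equation}
It follows that $p(f+u\circ\pi^g-u)=p(f)$.

By the Hahn-Banach theorem there is a continuous linear functional $\mu$ on $C(X)$ with
\[
\mu(v)\le p(f+v)-p(f)\qquad(v\in C(X)).
\]
Taking $v\le0$ shows that $\mu$ is positive. Taking $v=\pm1$ shows that $\mu(1)=1$, and taking $v=\pm(u\circ\pi^g-u)$ shows that $\mu$ is invariant. Thus $\mu\in\MG$. By the choice of $\mu$, the function $u\mapsto p(u)-\mu(u)$ is minimal at $f$. Theorem~\ref{thm:dual} gives $\E_\mu(\cU)=p(f)-\mu(f)$, which together with \eqref{eq:goodwyn} proves the formula.

By Corollary~\ref{cor:affine}, the maximizing measures form a non-empty compact face of $\MG$. This face contains an extreme point of $\MG$.
\end{proof}

\begin{theorem}[Variational principle]\label{thm:global}
For every $f\in C(X)$,
\[
\p^{(OW)}_f(\pi)=\sup_{\mu\in\MG}\left(\E^{(OW)}_\mu(\pi)+\mu(f)\right).
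\]
If $G$ is not compact, then the supremum may be restricted to ergodic measures.
\end{theorem}
\begin{proof}
By \eqref{eq:goodwyn} and Proposition~\ref{pro:sup}, the supremum is at most the pressure. For non-compact $G$ the converse, with ergodic measures, follows from Theorem~\ref{thm:local} and Proposition~\ref{pro:sup}.

Let $G$ be compact. Then $\theta(G)\E^{(OW)}_\mu(\pi)=\sup_\alpha H_\mu(\alpha)$. If $X$ is finite, let $\mu$ be proportional to the invariant function $e^{f_G}$, and let $\alpha$ be the partition into points. Then
\[
\theta(G)\p^{(OW)}_f(\pi)\le\log\sum\nolimits_{x\in X}e^{f_G(x)}=H_\mu(\alpha)+\theta(G)\mu(f),
\]
as required. If $X$ is infinite, average over $G$ the uniform measure on $n$ distinct points. The resulting $\mu\in\MG$ gives mass at most $1/n$ to each point. By regularity and compactness there is a finite Borel partition whose atoms have measure at most $2/n$. Its entropy is at least $\log(n/2)$. As $n$ is arbitrary, the supremum is infinite.
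\end{proof}

The following examples show that the hypotheses on $G$ are needed.

\begin{example}\label{exa:nonunimodular}
Let $G$ be an amenable locally compact group that is not unimodular, and let $\theta$ be a left Haar measure. Right translations preserve $(\epsilon,K)$-invariance and rescale $\theta$. So any van Hove net can be reindexed and translated into a van Hove net $(A_i)$ with $\theta(A_i)\to0$. By \eqref{eq:core}, $A_i$ eventually contains a right translate of any given compact set, and hence meets any given Delone set $\omega$.

Let $G$ act by left translation on its one-point compactification $X$. The only invariant measure is the point mass at $\infty$, and its entropy is $0$. However, $\cU=\{X\setminus\{e_G\},X\setminus\{\infty\}\}$ satisfies $P_0(\cU_F)\ge\log2$ for every non-empty finite $F$. The pressure of $f=0$ along $(A_i)$ is therefore infinite.
\end{example}

\begin{example}\label{exa:compact}
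Let a compact group with $\theta(G)=1$ act trivially on three points, and let $\cU$ consist of the two-point subsets. Then $\p_0(\cU)=\log2$. Separating a point of least mass from the other two shows that $\E_\mu(\cU)\le\log3-\frac23\log2<\log2$ for all $\mu$.
\end{example}

\subsection{Subadditive potentials}

We use Fan's minimax theorem~\cite{Fan} in the following form. Let $\mathcal{M}$ be a non-empty compact convex set in a locally convex space and $\mathcal{C}$ a non-empty convex set. If $\Psi\colon\mathcal{M}\times\mathcal{C}\to\mathbb{R}$ is concave and upper semicontinuous in the first variable and convex in the second, then $\inf_{\mathcal{C}}\max_{\mathcal{M}}\Psi=\max_{\mathcal{M}}\inf_{\mathcal{C}}\Psi$.

\begin{theorem}\label{thm:subadditive}
Suppose that $G$ is not compact. For every open cover $\cU$ and every subadditive potential $\Phi$,
\[
\p_\Phi(\cU)=\max_{\mu\in\MG}\bigl(\E_\mu(\cU)+\Phi(\mu)\bigr),
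\]
and the maximum is attained at an ergodic measure.
\end{theorem}
\begin{proof}
Let $\mathcal{C}$ be the convex set of all $f\in C(X)$ such that $\phi_A\le f_A$ for sufficiently invariant $A$. We claim that
\begin{equation}\label{eq:majorant}
\Phi(\mu)=\inf\nolimits_{f\in\mathcal{C}}\mu(f)\qquad(\mu\in\MG).
\end{equation}
Clearly $\Phi(\mu)\le\mu(f)$ for $f\in\mathcal{C}$. Conversely, let $t>\Phi(\mu)$ and $\epsilon>0$. Apply Proposition~\ref{pro:cover} to $h(A)\defeq\mu(\phi_A)$ and put
\[
\ell\defeq\epsilon\|\phi_W\|+\sum\nolimits_{j=1}^N\lambda_j\phi_{T_j}.
\]
For sufficiently invariant $A$, Lemma~\ref{lem:absorb} gives a compact set $R$ with $A\cap\partial_DA\subseteq R\subseteq A$ and $\|\phi_R\|\le\epsilon\theta(A)$. For $x\in X$, choose the sets $C_j$ for the costs $w_0\defeq\|\phi_W\|$ and $w_j(g)\defeq\phi_{T_j}(g.x)$, $j\ge1$. Then
\[
\phi_A(x)\le\sum\nolimits_{j=0}^N\sum\nolimits_{c\in C_j}\phi_{T_j}(c.x)+\phi_R(x)\le\ell_A(x)+\epsilon\theta(A).
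\]
Thus $\ell+\epsilon\in\mathcal{C}$. Since $\mu(\ell+\epsilon)\le t+\epsilon(1+\|\phi_W\|)$, we obtain \eqref{eq:majorant}.

Theorem~\ref{thm:local}, Corollary~\ref{cor:affine} and the minimax theorem now give
\[
\p_\Phi(\cU)\le\inf_{f\in\mathcal{C}}\p_f(\cU)=\inf_{f\in\mathcal{C}}\max_\mu\bigl(\E_\mu(\cU)+\mu(f)\bigr)=\max_\mu\bigl(\E_\mu(\cU)+\Phi(\mu)\bigr).
\]
The reverse inequality is \eqref{eq:goodwyn}. The function $\mu\mapsto\Phi(\mu)$ is affine by definition and upper semicontinuous by \eqref{eq:majorant}. Hence the maximizing measures again form a compact face of $\MG$.
\end{proof}

\subsection{Spatial entropy}

Assume now that $G$ is second countable and $X$ is metrizable. For a finite Borel partition $\alpha$, let $\alpha(x)$ be the atom containing $x$, and consider the Hamming pseudometric
\[
d_{\alpha,A}(x,y)\defeq\frac{\theta(\{g\in A\mid\alpha(g.x)\ne\alpha(g.y)\})}{\theta(A)} .
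\]
For $r\in(0,1)$, let $\operatorname{cov}(\alpha,A,r)$ be the least number of Borel sets of $d_{\alpha,A}$-diameter at most $r$ whose union has $\mu$-measure at least $1-r$. Following \cite{Fel,OW} (see also \cite[Section~3.1]{Avn}), we define the \emph{spatial entropy} of an ergodic measure $\mu$ as
\[
\E^{(sp)}_\mu(\pi)\defeq\sup_\alpha\sup_{r\in(0,1)}\limsup_{A\to G}\frac{\log\operatorname{cov}(\alpha,A,r)}{\theta(A)} .
\]

\begin{theorem}\label{thm:spatial}
Let $G$ be non-compact and second countable, $X$ metrizable and $\mu\in\MG$ ergodic. Then $\E^{(sp)}_\mu(\pi)=\E^{(OW)}_\mu(\pi)$. The same holds if the upper limit in the definition of spatial entropy is replaced by the lower limit.
\end{theorem}
\begin{proof}
We first bound the upper limit from above. Fix $\alpha$, $r$ and $\epsilon>0$, and let $\cU$ be an $(r^2/4)$-collar of $\alpha$ with exceptional set $L_0$. By Markov's inequality,
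\[
X_A\defeq\{x\in X\mid\theta(\{g\in A\mid g.x\in L_0\})\le r\theta(A)/2\}
\]
has measure at least $1-r/2$. Its intersection with any $(\cU,A)$-small set has $d_{\alpha,A}$-diameter at most $r$.

By Theorem~\ref{thm:dual} there is $f\in C(X)$ with $\p_f(\cU)-\mu(f)\le\E_\mu(\cU)+\epsilon$. By the mean ergodic theorem, $X'_A\defeq\{f_A\ge(\mu(f)-\epsilon)\theta(A)\}$ has measure at least $1-r/2$ for sufficiently invariant $A$. For sufficiently invariant $A$ there is also a finite cover $\cV$ by open $(\cU,A)$-small sets with
\[
\sum\nolimits_{O\in\cV}\sup\nolimits_Oe^{f_A}\le\exp\bigl((\p_f(\cU)+\epsilon)\theta(A)\bigr).
\]
At most $\exp((\E_\mu(\cU)+3\epsilon)\theta(A))$ members of $\cV$ meet $X'_A$, and their intersections with $X_A$ cover a set of measure at least $1-r$. By Proposition~\ref{pro:sup} we conclude that $\E^{(sp)}_\mu(\pi)\le\E^{(OW)}_\mu(\pi)$.

We now bound the lower limit from below. Fix $\cU$, a finite Borel partition $\xi$ into $(\cU,W)$-small sets, and $\epsilon>0$. Take $T_j$, $\lambda_j$ and $D$ from Proposition~\ref{pro:cover} for $h=0$ and $t=1$. Let $\alpha$ be a Borel partition into finitely many, say $n$, sets that are $(\cU,T_1\cup\dots\cup T_N)$-small. Choose $r\in(0,1/4]$ with $\rho_n(2r)\sum_{j=1}^N\lambda_j\le\epsilon$.

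Given $A$, there is a Borel partition $\beta$ that consists of at most $\operatorname{cov}(\alpha,A,r)$ sets of $d_{\alpha,A}$-diameter at most $r$ and one further set of measure at most $r$. Pick a point $x_S$ in each non-empty $S\in\beta$, and for $x\in S$ guess $\alpha(g.x)$ to be $\alpha(g.x_S)$. By Fubini's theorem the error probability, averaged over $g\in A$, is at most $2r$. The inequalities of Fano and Jensen show that $w(g)\defeq H_\mu(\alpha_g|\beta)$ satisfies
\[
\int_Aw\,d\theta\le\rho_n(2r)\theta(A).
\]
The function $w$ is continuous, because $G$ acts strongly continuously on $L^1(\mu)$. Choose the sets $C_j$ for the costs $w_0\defeq H_\mu(\xi)$ and $w_j\defeq w$, $j\ge1$. The common refinement of the partitions $\xi_c$ with $c\in C_0$ and $\alpha_c$ with $c\in C_1\cup\dots\cup C_N$ consists of $(\cU,\bigcup_jT_jC_j)$-small sets. Conditioning on $\beta$ and using Lemma~\ref{lem:locbounded}, we obtain
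\begin{align*}
H_\mu(\cU,A)&\le H_\mu(\beta)+\sum\nolimits_{j=0}^N\sum\nolimits_{c\in C_j}w_j(c)+H_\mu(\cU,A\cap\partial_DA)\\
&\le\log\bigl(\operatorname{cov}(\alpha,A,r)+1\bigr)+\epsilon(H_\mu(\xi)+1)\theta(A)+o(\theta(A)).
\end{align*}
Thus $\liminf_{A\to G}\log\operatorname{cov}(\alpha,A,r)/\theta(A)\ge\E_\mu(\cU)-\epsilon(H_\mu(\xi)+1)$. Since $\xi$ does not depend on $\epsilon$, Proposition~\ref{pro:sup} completes the proof.
\end{proof}

\end{document}
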